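\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\NC}{\mathcal{NC}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\F}{\mathbb{F}_2}
\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\begin{document}
\title[Uniform hyperbolicity and non-separating multicurves]{Uniform hyperbolicity of the graphs of non-separating multicurves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an oriented surface of genus $g\geq 2$, of finite or infinite
type, and let $\NC(S,k)$ be its graph of non-separating $k$-multicurves.
We show that for all $k<g/2+1$ the optimal hyperbolicity constant of
$\NC(S,k)$ lies between $k/2$ and $Ck$, where $C$ is universal. If any two
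disjoint multicurves are joined by an edge, then the resulting graph is
hyperbolic with a constant which depends neither on $S$ nor on $k$. Both
results also hold for the fine graphs, whose vertices are embedded
multicurves rather than isotopy classes.
\end{abstract}

\maketitle

\section{Introduction}

Masur and Minsky \cite{MM99} proved that the \emph{curve graph} of an
oriented surface of finite type is hyperbolic. It was later found that one
hyperbolicity constant serves for all surfaces
\cite{A13,B14,CRS14,HPW15}. Uniformity of this kind is what allows one to
pass from surfaces of finite type to surfaces of infinite type \cite{AV18}
and to groups of homeomorphisms \cite{BHW22}.

Let $S$ be a connected oriented surface without boundary of genus
$2\leq g\leq\infty$. We make no assumption on its punctures or ends. A
\emph{non-separating $k$-multicurve} is a union of $k$ disjoint simple
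closed curves with connected complement. The isotopy classes of these
multicurves are the vertices of a graph $\NC(S,k)$, in which an edge
corresponds to replacing one component by a curve disjoint from the
multicurve. Hamenst\"adt \cite{H14} introduced this graph and showed that it
is hyperbolic if $S$ is of finite type and $k<g/2+1$. Her paper also
reports an example of Aougab and Schleimer according to which this range of
$k$ can not be enlarged. Vokes \cite{V22} placed the result in the framework
of hierarchical hyperbolicity, and Russell and Vokes \cite{RV22} determined
for which of the remaining $k$ the graph is relatively hyperbolic or thick.

In all these works the constants depend on $S$. Aramayona and Valdez
\cite{AV18} asked whether this dependence can be removed for $k=1$, and
Rasmussen \cite{R20} showed that it can. For $k\geq 2$ we are not aware of
any bound which is independent of the genus or of the number of punctures,
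nor of a proof of hyperbolicity for surfaces of finite genus and infinite
type.

We determine the hyperbolicity constant up to a universal factor in the
whole range. We also treat three related graphs. The
\emph{disjointness graph} $\DD(S,k)$ has the same vertices as $\NC(S,k)$,
and two distinct vertices are adjacent whenever they have disjoint
representatives. The \emph{fine graphs} $\NC^\dagger(S,k)$ and
$\DD^\dagger(S,k)$ are defined like $\NC(S,k)$ and $\DD(S,k)$, but without
passing to isotopy classes (see Section 2). For a graph $\mathcal G$ let
$\delta(\mathcal G)$ be the infimum of all $\delta$ such that geodesic
triangles in $\mathcal G$ are $\delta$-slim. We put
$\delta(\mathcal G)=\infty$ if $\mathcal G$ is disconnected.

\begin{theo}
There is a number $C>0$ such that for every connected oriented surface $S$
of genus $2\leq g\leq\infty$, of finite or infinite type, and for every
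integer $1\leq k<g/2+1$ the following holds.
\begin{enumerate}
\item $k/2\leq\delta(\NC(S,k))\leq Ck$.
\item $\delta(\DD(S,k))\leq C$.
\end{enumerate}
The same estimates hold for $\NC^\dagger(S,k)$ and $\DD^\dagger(S,k)$,
respectively.
\end{theo}

The case $k=1$ is Rasmussen's theorem. Hyperbolicity of the fine curve
graph was deduced from it by Bowden, Hensel and Webb \cite{BHW22}.

Our proof does not use these results. It relies on the criterion for
hyperbolicity of Masur and Schleimer \cite{MS13} and Bowditch \cite{B14}.
The overall plan is that of the bicorn argument of Przytycki and Sisto
\cite{PS17}, and the idea of using homology to keep curves non-separating
in such an argument is taken from \cite{R20}. In place of bicorns we use
embedded graphs which carry a subspace of dimension exactly $2k-1$ of the
mod $2$ homology of $S$. If $k<g/2+1$, then both a neighborhood of such a
graph and its complement contain non-separating $k$-multicurves, so the
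graph determines a coarse point of $\DD^\dagger(S,k)$. The main step is to
compare two of these points by a bounded number of moves, even when
$g=2k-1$.

Section 2 contains the criterion and some facts on homology. In Section 3
we show that $\DD^\dagger(S,k)$ is uniformly hyperbolic. In Section 4 we
obtain the linear bound by an induction which halves the number of
components at each step, and we complete the proof of the theorem. We
conclude by checking that the range of $k$ is also sharp for the additional
surfaces and graphs considered here.

\section{Guessing geodesics and homological rank}

We use the following criterion \cite[Proposition 3.1]{B14}, which is a
version of a result in \cite{MS13}. Edges have length one, and graphs need
not be locally finite.

\begin{proposition}\label{guess}
For every $h>0$ there is a number $h'>0$ with the following property. Let
$\mathcal G$ be a connected graph. Suppose that for any two vertices $x,y$
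we are given a connected subgraph $\mathcal L(x,y)$ containing $x$ and $y$
such that
\begin{enumerate}
\item for all vertices $x,y,w$, the graph $\mathcal L(x,y)$ lies in the
$h$-neighborhood of $\mathcal L(x,w)\cup\mathcal L(w,y)$;
\item if $x,y$ have distance at most one, then $\mathcal L(x,y)$ has
diameter at most $h$ in $\mathcal G$.
\end{enumerate}
Then $\delta(\mathcal G)\leq h'$, and the Hausdorff distance between
$\mathcal L(x,y)$ and any geodesic from $x$ to $y$ is at most $h'$.
\end{proposition}

A metric $d$ satisfies the \emph{four point condition} with constant $c$ if
\[d(x,y)+d(z,w)\leq\max\{d(x,z)+d(y,w),\,d(x,w)+d(y,z)\}+c\]
for all $x,y,z,w$. If $c$ is the best such constant for the vertex set of a
connected graph $\mathcal G$, then $c+1$ and $\delta(\mathcal G)+1$ agree up
to a universal factor \cite[Chapter III.H.1]{BH99}.

From now on a \emph{multicurve} $x$ is an actual subset of $S$, namely a
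finite disjoint union of topologically embedded circles. We write $|x|$ for
the number of its components. Two multicurves $x,y$ are \emph{compatible} if
each component of $x$ either is a component of $y$ or is disjoint from $y$.
In this case $x\cup y$ is a multicurve.

\begin{definition}
The vertices of $\DD^\dagger(S,k)$ and of $\NC^\dagger(S,k)$ are the
non-separating $k$-multicurves in $S$. Two distinct vertices are adjacent in
$\DD^\dagger(S,k)$ if they are compatible. They are adjacent in
$\NC^\dagger(S,k)$ if, in addition, they have $k-1$ common components. We
denote the distance in $\DD^\dagger(S,k)$ by $D$ and the distance in
$\NC^\dagger(S,k)$ by $d$.
\end{definition}

\begin{lemma}\label{retract}
$\NC(S,k)$ embeds isometrically into $\NC^\dagger(S,k)$, and $\DD(S,k)$
embeds isometrically into $\DD^\dagger(S,k)$.
\end{lemma}
\begin{proof}
Choose a complete hyperbolic metric on $S$. A non-separating curve is
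isotopic to a unique simple closed geodesic, and the geodesics of disjoint
curves are disjoint or equal. Thus taking geodesic representatives maps
edges to edges. Taking isotopy classes is a left inverse of this map, and it
sends each edge to an edge or a vertex.
\end{proof}

For the rest of this section assume that $g<\infty$. Homology is taken with
coefficients in $\F$. Let $H$ be the quotient of $H_1(S)$ by the radical of
the intersection form. This is a symplectic vector space of dimension $2g$.
For $A\subset S$ let $V(A)$ be the image of $H_1(A)$ in $H$, and call
\[r(A)=r_S(A)=\dim V(A)\]
the \emph{rank} of $A$.

Fix a piecewise linear structure on $S$. A \emph{net} is a compact
subpolyhedron of $S$ of dimension at most one. Connected nets are understood
to be non-empty, but they may be points. Any finitely many nets are
subcomplexes of a common triangulation, and we always refer to such a
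triangulation when we speak of their vertices and edges. Deleting an edge
means deleting its interior. We shall use the following two facts
repeatedly.
\begin{itemize}
\item Adding an edge to a net increases its rank by zero or one.
\item An open set $U$ contains a net of rank $r(U)$. If $U$ is connected,
then this net can be chosen to be connected and to contain any given net
in $U$.
\end{itemize}

\begin{lemma}\label{duality}
\begin{enumerate}
\item Let $U\subset S$ be open, and let $K\subset U$ be a net, a multicurve
or a compact subsurface. Then $V(U-K)=V(U)\cap V(K)^\perp$. In particular,
$r(S-K)=2g-r(K)$.
\item A multicurve $x$ is non-separating if and only if the classes of its
components are linearly independent in $H$. For every multicurve $x$ we have
$r(S-x)\geq g$.
\item If $\nu$ is a non-separating multicurve, then $S-\nu$ has genus
$g-|\nu|$, and $r_{S-\nu}(A)\geq r_S(A)-|\nu|$ for all $A\subset S-\nu$.
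\end{enumerate}
\end{lemma}
\begin{proof}
By duality \cite[Section VI.8]{Br93} we have $H_1(U,U-K)\cong H^1(K)$. The
sequence of the pair becomes the exact sequence
\[H_1(U-K)\to H_1(U)\to H^1(K)\to H_0(U-K)\to H_0(U),\]
where the second map is given by intersection numbers. This shows (1).

For $U=S$ and $K=x$, the sequence shows that $S-x$ is connected if and only
if $H_1(S)\to H^1(x)$ is onto. This means that the classes of the components
are independent. As $S$ is oriented, $V(x)$ is isotropic. Hence $r(x)\leq g$,
and (2) follows.

By (1), the group $H_1(S-\nu)$ maps onto $V(\nu)^\perp$. This map preserves
intersection numbers, and the radical of the form on $V(\nu)^\perp$ is
$V(\nu)$. Thus the space $H$ for the surface $S-\nu$ is
$V(\nu)^\perp/V(\nu)$, which gives (3).
\end{proof}

\begin{lemma}\label{extend}
Let $U\subset S$ be open.
\begin{enumerate}
\item If $\mu$ is maximal under inclusion among the multicurves in $U$ which
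are non-separating in $S$, then $V(U)\cap V(\mu)^\perp=V(\mu)$.
\item If $r(U)\geq 2k-1$, then every (possibly empty) non-separating
multicurve in $U$ with at most $k$ components extends to a non-separating
$k$-multicurve in $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $V(U)\cap V(\mu)^\perp=V(U-\mu)$ contains $V(\mu)$, and it is
spanned by simple closed curves in $U-\mu$. By maximality and Lemma
\ref{duality}(2), the class of each such curve lies in $V(\mu)$. This proves
(1). It follows that $r(U)\leq 2|\mu|$. So if $r(U)\geq 2k-1$, then every
maximal $\mu$ has at least $k$ components.
\end{proof}

\begin{lemma}\label{compare}
$D\leq d\leq kD$.
\end{lemma}
\begin{proof}
The first inequality is clear. Let $x\neq y$ be compatible vertices and let
$b$ be a component of $y$ which is not a component of $x$. We choose a
component $a$ of $x$ which is not a component of $y$ as follows. If
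$[b]\notin V(x)$, then any choice will do. Otherwise $[b]$ is a sum of
classes of distinct components of $x$. These do not all belong to $y$,
because $y$ is non-separating, and we take $a$ among them. In both cases
$(x-a)\cup b$ is a vertex which is adjacent to $x$ in $\NC^\dagger(S,k)$. It
is compatible with $y$ and shares one more component with $y$ than $x$ does.
Hence $d(x,y)\leq k$.
\end{proof}

\section{Hyperbolicity of the disjointness graph}

Throughout this section we assume that $2\leq g<\infty$ and $k<g/2+1$. Our
aim is to prove

\begin{proposition}\label{disjoint}
$\delta(\DD^\dagger(S,k))$ is bounded by a universal constant.
\end{proposition}

Put $n=2k-1$. The assumptions say that $g\geq\max\{2,n\}$. In particular
$g-k\geq\max\{1,k-1\}$, and hence
\begin{equation}\label{range}
n\leq g\leq 2g-n,\qquad 1\leq g-k,\qquad n\leq 3(g-k).
\end{equation}

\begin{definition}
A net $K$ is \emph{balanced} if $r(K)=n$. For any net $K$ let $P(K)$ be the
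set of non-separating $k$-multicurves which are disjoint from $K$.
\end{definition}

Note that $K\subset K'$ implies $P(K')\subset P(K)$.

\begin{lemma}\label{point}
Let $K$ be balanced. Then every non-separating multicurve in $S-K$ with at
most $k$ components extends to an element of $P(K)$. In particular
$P(K)\neq\emptyset$. Moreover, $D(x,y)\leq 2$ for all $x,y\in P(K)$.
\end{lemma}
\begin{proof}
We have $r(S-K)=2g-n\geq n$, so Lemma \ref{extend} gives the first claim. If
$x,y\in P(K)$, then the open set $S-(x\cup y)$ contains $K$. By the same
lemma it contains a vertex, and this vertex is compatible with both $x$
and $y$.
\end{proof}

The next lemma allows us to change a balanced net by many edges at once.

\begin{lemma}\label{move}
Let $K,K'$ be balanced nets with
\[r(K\cup K')-r(K\cap K')\leq 2(g-k).\]
Then for every $x\in P(K)$ there is some $x'\in P(K')$ with $D(x,x')\leq 4$.
\end{lemma}
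\begin{proof}
Choose closed regular neighborhoods $N_0,N,N',N_1$ of
$K\cap K',K,K',K\cup K'$ so that $N_0\subset N\cap N'$ and
$N\cup N'\subset N_1$. Write $V_i=V(N_i)$, so that $V_0\subset V_1$. The open
set
\[U=\operatorname{int}N_0\sqcup(S-N_1)\]
satisfies $V(U)=W$, where $W=V_0+V_1^\perp$.

Let $\mu$ be a maximal non-separating multicurve in $U$ and put
$\Lambda=V(\mu)$. By Lemma \ref{extend} we have
$W\cap\Lambda^\perp=\Lambda$. Taking orthogonal complements gives
$W^\perp+\Lambda=\Lambda^\perp$. Moreover $W^\perp\subset V_1$ and
\[W^\perp\cap V_0\subset\Lambda^\perp\cap W=\Lambda.\]
Therefore $\Lambda^\perp/\Lambda$ is a quotient of
$W^\perp/(W^\perp\cap V_0)$, which embeds into $V_1/V_0$. We obtain
\[2g-2|\mu|=\dim\Lambda^\perp/\Lambda\leq\dim V_1/V_0\leq 2(g-k),\]
and hence $|\mu|\geq k$.

Let $z$ consist of $k$ components of $\mu$. Write $z=z_0\cup z_1$ with
$z_0\subset N_0$ and $z_1\subset S-N_1$. The open sets $S-N$ and $S-N'$ have
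rank $2g-n\geq n$. Thus $z_1$ extends to vertices $y\subset S-N$ and
$x'\subset S-N'$. Both are disjoint from $z_0$, so both are compatible with
$z$. Finally $x'\in P(K')$, and $D(x,y)\leq 2$ by Lemma \ref{point}.
\end{proof}

\begin{lemma}\label{exchange}
Let $G$ be a triangulated net and let $E$ be a set of at most $4n$ of its
edges such that $G-E$ is balanced. If $K$ is a balanced subcomplex of $G$,
then $D(x,y)\leq 50$ for all $x\in P(K)$ and $y\in P(G-E)$.
\end{lemma}
\begin{proof}
Suppose that $K$ contains $m>0$ edges of $E$. Delete $j=\min\{m,g-k\}$ of
them, and call the result $K^-$. We have
\[n-j\leq r(K^-)\leq n\leq r(K^-\cup(G-E)).\]
So by adding edges of $G-E$ to $K^-$ one at a time we reach a balanced
subcomplex $K'$. It contains $m-j$ edges of $E$. The net $K\cap K'$ contains
$K^-$, and $K\cup K'$ arises from $K'$ by adding $j$ edges. Thus
\[r(K\cup K')-r(K\cap K')\leq(n+j)-(n-j)\leq 2(g-k),\]
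and Lemma \ref{move} applies to $K,K'$.

By \eqref{range} we have $4n\leq 12(g-k)$. After at most $12$ such steps we
therefore arrive at a balanced net $K''\subset G-E$ and a vertex
$x''\in P(K'')$ with $D(x,x'')\leq 48$. Since $y\in P(K'')$, we have
$D(x'',y)\leq 2$.
\end{proof}

The following proposition is the source of slim triangles. Note that there
is no restriction on the size of the three nets or of their intersections.

\begin{proposition}\label{three}
Let $\alpha,\beta,\gamma$ be nets, with $\alpha$ connected. Assume that
$\alpha\cup\beta$ and $\alpha\cup\gamma$ are balanced and that
$r(\beta\cup\gamma)\leq n$. Then $D(x,y)\leq 100$ for all
$x\in P(\alpha\cup\beta)$ and $y\in P(\alpha\cup\gamma)$.
\end{proposition}
\begin{proof}
Choose a triangulation in which the three nets are subcomplexes, and let $T$
be a maximal tree of $\alpha$. Collapsing $T$ does not change the homology of
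$\alpha\cup\beta$, and the first homology of the graph
$(\alpha\cup\beta)/T$ is spanned by embedded circles. The edges of such a
circle form an arc or a circle in $\alpha\cup\beta$ which we call an
\emph{ear}. An ear meets $T$ in at most two points. Each edge of $\alpha$
outside $T$ becomes a loop in the quotient. Hence an ear either is a single
edge of $\alpha$, or it is contained in $\beta$.

Since $r(\alpha\cup\beta)=n$, there are $n$ ears whose union with $T$ is a
balanced net $K\subset\alpha\cup\beta$. In the same way we find a balanced
net $K'\subset\alpha\cup\gamma$ which is the union of $T$ with $n$ ears. Let
$G=K\cup K'$. Suppose that $p$ of the $2n$ chosen ears are edges of
$\alpha$, and let $Y$ be the union of the other $2n-p$. Then
$Y\subset\beta\cup\gamma$, and $Y\cap T$ consists of at most $2(2n-p)$
vertices.

Delete from $G$ those chosen ears which are edges of $\alpha$. Then delete
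at most $2(2n-p)$ edges of $T$, in such a way that each component of the
remaining forest contains at most one point of $Y$. Altogether we have
deleted at most $4n$ edges. What is left of $G$ is the union of $Y$ with
disjoint trees, each meeting $Y$ in at most one point. Its rank is therefore
\[r(Y)\leq r(\beta\cup\gamma)\leq n.\]
On the other hand $r(G)\geq n$. Restoring the deleted edges one at a time,
we find a set $E$ of at most $4n$ edges such that $G-E$ is balanced.

Now $x\in P(K)$ and $y\in P(K')$. By Lemma \ref{exchange}, both are within
$D$-distance $50$ of any element of the non-empty set $P(G-E)$.
\end{proof}

\begin{corollary}\label{sweep}
Let $\alpha,\beta$ be connected nets such that $\alpha\cup\beta$ is
balanced, and let $\Gamma$ be a net with $r(\Gamma)\geq n$. Then there are a
net $\gamma\subset\Gamma$, which is connected if $\Gamma$ is, and a balanced
net $K\in\{\alpha\cup\gamma,\beta\cup\gamma\}$ such that $D(z,z')\leq 100$
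for all $z\in P(\alpha\cup\beta)$ and $z'\in P(K)$.
\end{corollary}
\begin{proof}
Start with a vertex $\gamma$ of $\Gamma$ and add the edges of $\Gamma$ one
at a time, keeping $\gamma$ connected if $\Gamma$ is connected. The number
$\max\{r(\alpha\cup\gamma),r(\beta\cup\gamma)\}$ is at most $n$ at the
beginning and at least $n$ at the end, and it grows by at most one in each
step. Stop when it equals $n$, and apply Proposition \ref{three}, with
$\alpha$ and $\beta$ interchanged if necessary.
\end{proof}

We can now describe the sets which play the role of geodesics.

\begin{definition}\label{between}
For vertices $x,y$ let $L(x,y)=L_S(x,y)$ be the union of the sets
$P(\alpha\cup\beta)$, taken over all connected nets $\alpha\subset S-x$ and
$\beta\subset S-y$ with $r(\alpha\cup\beta)\geq n$.
\end{definition}

Clearly $L(x,y)=L(y,x)$. We have $x\in L(x,y)$, since we can take for
$\alpha$ a connected net in $S-x$ of rank at least $n$ and for $\beta$ a
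point outside $x\cup y$. Similarly $y\in L(x,y)$.

A connected net which is not a point can be \emph{pruned}: we delete an edge
which lies on a cycle or, if there is no cycle, a leaf together with its
edge. The result is connected, and repeated pruning ends with a point.
Pruning $\alpha$ or $\beta$ lowers $r(\alpha\cup\beta)$ by at most one. Thus
we obtain the same set $L(x,y)$ if we require in Definition \ref{between}
that $\alpha\cup\beta$ is balanced.

\begin{lemma}\label{properties}
Let $x,y,w$ be vertices and let $z\in L(x,y)$.
\begin{enumerate}
\item There is some $z'\in L(x,w)\cup L(w,y)$ with $D(z,z')\leq 100$.
\item If $x,y$ are compatible, then $D(z,x)\leq 100$ or $D(z,y)\leq 100$.
\item There is a finite sequence in $L(x,y)$ from $z$ to $y$ in which
consecutive terms have $D$-distance at most $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose connected nets $\alpha\subset S-x$ and $\beta\subset S-y$ such that
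$\alpha\cup\beta$ is balanced and $z\in P(\alpha\cup\beta)$. Recall from
Lemma \ref{duality} that the complement of a multicurve has rank at least
$g\geq n$.

For (1), apply Corollary \ref{sweep} to a connected net $\Gamma\subset S-w$
of rank at least $n$. If $K=\alpha\cup\gamma$ then $P(K)\subset L(x,w)$, and
if $K=\beta\cup\gamma$ then $P(K)\subset L(w,y)$.

For (2), note that $x\cup y$ is a multicurve. Apply Corollary \ref{sweep} to
a net $\Gamma\subset S-(x\cup y)$ of rank at least $n$, which need not be
connected. Then $P(K)$ contains $x$ or $y$.

For (3), choose a connected net $B$ with $\beta\subset B\subset S-y$ and
$r(B)\geq n$, and fix a triangulation for $\alpha,\beta,B$. If $\alpha$ is
not a point, prune it once to obtain $\alpha'$. Then add edges of $B$ to
$\beta$, keeping it connected, until we obtain a net $\beta'$ for which
$\alpha'\cup\beta'$ is balanced. The intersection of the balanced nets
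$\alpha\cup\beta$ and $\alpha'\cup\beta'$ contains $\alpha'\cup\beta$, so it
has rank at least $n-1$. Their union $\alpha\cup\beta'$ has rank at most
$n+1$. As $g-k\geq 1$, Lemma \ref{move} yields a vertex
$z'\in P(\alpha'\cup\beta')\subset L(x,y)$ with $D(z,z')\leq 4$.

Repeat this step until $\alpha$ has become a point. At that stage the
current net $\beta$ is balanced, and $P(\beta)$ contains both the current
vertex and $y$. By Lemma \ref{point} their distance is at most $2$.
\end{proof}

In particular, $\DD^\dagger(S,k)$ is connected, and so is
$\NC^\dagger(S,k)$ by Lemma \ref{compare}. We record the application of
Proposition \ref{guess} in a form which can be used twice.

\begin{lemma}\label{apply}
Let $\mathcal G$ be a graph which has the same vertices as
$\DD^\dagger(S,k)$ and contains it as a subgraph. Assume that $L(x,y)$ has
diameter at most $M$ in $\mathcal G$ whenever $x,y$ are equal or adjacent in
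$\mathcal G$. Then there is a number $M'$ depending only on $M$ such that
$\delta(\mathcal G)\leq M'$, and such that $L(x,y)$ is within Hausdorff
distance $M'$ of every geodesic in $\mathcal G$ from $x$ to $y$.
\end{lemma}
\begin{proof}
Let $\mathcal L(x,y)$ be the subgraph of $\mathcal G$ spanned by the
vertices at distance at most $2$ from $L(x,y)$. Distances in $\mathcal G$ are
bounded by $D$, so $\mathcal L(x,y)$ is connected by Lemma
\ref{properties}(3). By Lemma \ref{properties}(1) and the assumption, the
conditions of Proposition \ref{guess} hold with $h=\max\{103,M+5\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{disjoint}]
By Lemma \ref{properties}(2), we can apply Lemma \ref{apply} to
$\mathcal G=\DD^\dagger(S,k)$ with $M=201$.
\end{proof}

\section{Proof of the theorem}

To get a bound for $\delta(\NC^\dagger(S,k))$ which is linear in $k$, we
apply Lemma \ref{apply} at the scale $k$. This requires control of $L(x,y)$
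for all pairs with $d(x,y)\leq k$, and not only for compatible pairs. We use
the fact that a short path leaves many components unchanged. As in
\cite[Section 4]{H14}, we cut the surface along these components.

\begin{proposition}\label{scale}
Let $2\leq g<\infty$ and $k<g/2+1$. If $d(x,y)\leq k$, then
$d(x,z)\leq 308k$ for every $z\in L(x,y)$.
\end{proposition}
\begin{proof}
We argue by induction on $k$, for all surfaces simultaneously. For $k=1$ we
have $d=D$, and the claim follows from Lemma \ref{properties}(2).

Let $k\geq 2$ and put $j=\lceil k/2\rceil$, so that $1\leq j\leq 2k/3$.
Choose a vertex $w$ with $d(x,w)\leq j$ and $d(w,y)\leq j$. By Lemma
\ref{properties}(1) and Lemma \ref{compare}, there are a pair
$(u,v)\in\{(x,w),(w,y)\}$ and a vertex $z_1\in L(u,v)$ with
\[d(z,z_1)\leq 100k.\]

Join $u$ to $v$ by a path of length at most $j$ in $\NC^\dagger(S,k)$. Each
edge replaces one component. Hence there is a multicurve $\nu$ with $k-j$
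components which is contained in every vertex of this path. Let $S'=S-\nu$.
Its genus is
\[g-k+j\geq k-1+j\geq 2j,\]
so the induction hypothesis applies to $S'$ and $j$. Taking the union with
$\nu$ identifies $\NC^\dagger(S',j)$ with the subgraph of $\NC^\dagger(S,k)$
spanned by the vertices containing $\nu$. In particular, $u'=u-\nu$ and
$v'=v-\nu$ have distance at most $j$ in $\NC^\dagger(S',j)$.

Choose connected nets $\alpha\subset S-u$ and $\beta\subset S-v$ such that
$\alpha\cup\beta$ is balanced and $z_1\in P(\alpha\cup\beta)$. Both nets are
disjoint from $\nu$. By Lemma \ref{point}, the multicurve $\nu$ extends to a
vertex $z_2=\nu\cup z'\in P(\alpha\cup\beta)$, and
\[d(z_1,z_2)\leq kD(z_1,z_2)\leq 2k.\]
Lemma \ref{duality}(3) gives
\[r_{S'}(\alpha\cup\beta)\geq(2k-1)-(k-j)\geq 2j-1.\]
Thus $\alpha$ and $\beta$ show that the $j$-multicurve $z'$ belongs to
$L_{S'}(u',v')$. By induction, the distance between $u'$ and $z'$ in
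$\NC^\dagger(S',j)$ is at most $308j$, and hence $d(u,z_2)\leq 308j$.
Together with $d(x,u)\leq j$ this yields
\[d(x,z)\leq j+308j+2k+100k\leq 206k+102k=308k.\qedhere\]
\end{proof}

\begin{proof}[Proof of the theorem]
We begin with the upper bounds. By Lemma \ref{retract} it suffices to prove
them for the fine graphs.

Let $g<\infty$. The bound for $\DD^\dagger(S,k)$ is Proposition
\ref{disjoint}. Let $\mathcal G$ be the graph with the same vertices in
which $x\neq y$ are adjacent if $d(x,y)\leq k$. Its distance function is
$\rho=\lceil d/k\rceil$. By Lemma \ref{compare} it contains
$\DD^\dagger(S,k)$, and by Proposition \ref{scale} it satisfies the
assumption of Lemma \ref{apply} with $M=616$. Thus $\rho$ satisfies the four
point condition with a universal constant $c$. Since
\[k\rho-k\leq d\leq k\rho,\]
the metric $d$ satisfies the four point condition with constant $(c+2)k$.
Hence $\delta(\NC^\dagger(S,k))\leq Ck$ for a universal number $C$.

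If $g=\infty$ and $x,y$ are vertices, then there are $k$ disjoint one-holed
tori in $S-(x\cup y)$. Choose a non-separating curve in each of them. We can
replace the components of $x$ by these curves one at a time, and then
replace these curves by the components of $y$. So $d(x,y)\leq 2k$ and
$D(x,y)\leq 2$, and the upper bounds follow.

By Lemma \ref{retract}, it suffices to prove the lower bound for
$\NC(S,k)$. Let $m=\max\{2,2k-1\}$. As $m\leq g$, there is an embedded sphere
with $m+1$ holes in $S$ whose complement is connected. Any $m$ of its
boundary curves $c_0,\dots,c_m$ form a non-separating multicurve. Since
$m\geq 2$, no two of these curves are isotopic.

If $k=1$, then $c_0,c_1,c_2$ span a triangle, and the midpoint of one side
has distance $1/2$ from the other two. If $k\geq 2$, then $m+1=2k$, and the
vertices
\[x_i=c_{i+1}\cup\dots\cup c_{i+k}\qquad(i\in\mathbb Z/2k\mathbb Z)\]
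form a cycle of length $2k$. The distance between $x_i$ and $x_j$ along this
cycle equals the number of components of $x_i$ which do not occur in $x_j$.
An edge changes only one component, so the cycle is isometrically embedded.
It consists of two geodesics from $x_0$ to $x_k$, and the midpoint of one of
them has distance $k/2$ from the other. Thus $\delta(\NC(S,k))\geq k/2$.
\end{proof}

The proof also locates the geodesics.

\begin{corollary}
Let $2\leq g<\infty$ and $k<g/2+1$. There is a universal number $C'$ such
that for all vertices $x,y$, the Hausdorff distance between $L(x,y)$ and any
geodesic from $x$ to $y$ is at most $C'$ in $\DD^\dagger(S,k)$ and at most
$C'k$ in $\NC^\dagger(S,k)$.
\end{corollary}
\begin{proof}
This is the second conclusion of Lemma \ref{apply}. For $\NC^\dagger(S,k)$,
note that every $k$-th vertex of a geodesic, together with its endpoint,
forms a geodesic in the graph $\mathcal G$ used above.
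\end{proof}

\noindent
{\bf Example:} For $g<\infty$ and $g/2+1\leq k\leq g$, none of the four
graphs is hyperbolic. For $\NC(S,k)$ and $S$ of finite type this is known
\cite{H14,RV22}, and the construction of Aougab and Schleimer carries over
as follows.

If $k=g$, then $V(x)$ is a Lagrangian subspace of $H$. It does not change
along an edge, because compatible multicurves span an isotropic subspace.
So the graphs are disconnected.

If $k<g$, choose disjoint compact subsurfaces $X_1,X_2$ of genus
$g-k+1\geq 2$ with one boundary component each. The space $V(X_i)^\perp$ is
symplectic of dimension $2k-2$, so it has no isotropic subspace of dimension
$k$. Hence no vertex can be isotoped off $X_i$. The subsurface projection
\cite[Section 2]{MM00} to the curve graph of $X_i$ is therefore defined on
all vertices, and it is coarsely Lipschitz on each of the four graphs. Let
$\phi_i$ be a homeomorphism supported in $X_i$ whose class is pseudo-Anosov
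on $X_i$. It has positive translation length on the curve graph of $X_i$
\cite[Proposition 4.6]{MM99}, and it does not change projections to the
other subsurface. Thus each of the four graphs either is disconnected, or
$(p,q)\mapsto\phi_1^p\phi_2^q(x)$ is a quasi-isometric embedding of
$\mathbb Z^2$ into it.

\bigskip
\noindent
{\bf Remark:} The projection argument, applied to a single subsurface of
genus $g$, shows that the graphs in the theorem have infinite diameter
whenever $g<\infty$. We have made no attempt to optimize the constant $C$.

\end{document}
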